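\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qdp}{\mathrm{Qd}(p)}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Finite $3$-groups and the rank conjecture]{Finite $3$-groups which obstruct the inductive \\ approach to the rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\geq 5$ we construct a $3$-group of rank $r$ which has no free action on an iterated fibration of $r$ spheres. So the method of spherical fibrations cannot prove the rank conjecture of Benson and Carlson even for $p$-groups. Our group of rank five does not act with rank one isotropy on any homotopy product of four spheres. We also show that, for every finite group $G$, the method does succeed for $G\times(\bZ/p)^N$ when $N$ is large.
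\end{abstract}

\thanks{2020 {\it Mathematics Subject Classification.} Primary: 57S17; Secondary: 20D15, 55M35.}

\maketitle

\section{Introduction}

We consider only finite groups. For a prime $p$, let $\rk_p(G)$ be the largest $n$ such that $G$ contains $(\bZ/p)^n$. The \emph{rank} $\rk(G)$ is the maximum of these numbers. Cohomology has coefficients in $\bF_3$ unless others are shown, and we write $b(X)=\sum_i\dim H^i(X)$.

The \emph{rank conjecture} of Benson and Carlson \cite{BC} predicts that a group of rank $r$ acts freely on a finite complex homotopy equivalent to a product of $r$ spheres. For $r=1$ this is Swan's theorem \cite{Swan}. The standard approach in higher rank is inductive. Starting from a point, one builds equivariant spherical fibrations
$$X_r\to X_{r-1}\to\cdots\to X_1\to X_0=pt$$
so that the isotropy subgroups of $X_j$ have rank at most $r-j$. This approach has proved the conjecture for $p$-groups of rank two \cite{AS}, for $p$-groups of rank three when $p$ is odd \cite{Klaus, Yalcin}, and for $p$-groups of class two \cite{Klaus} (see also \cite{UYabelian}).

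For $p$ odd, the first step is impossible for the group $\Qdp=(\bZ/p)^2\rtimes SL(2,p)$ \cite{Unlu, OY}. Jackson \cite{Jackson} showed that in rank two this group is the only source of difficulty. K{\i}zmaz and Yal\c{c}{\i}n \cite[Thm 1.2]{KY} used the ZJ-theorem to carry out the first step, at the prime $p$, for every group which does not involve $\Qdp$, with a view to constructing actions in arbitrary rank. The natural question is whether the remaining steps can be carried out for such groups, or at least for $p$-groups. We show that the third step can fail.

\begin{theorem}\label{thm:intro1}
For every $r\geq 5$ there is a $3$-group $G_r$ of rank $r$, class three and order $3^{3r-4}$ such that the following hold for every nonempty finite-dimensional $G_r$-CW-complex $X$.
\begin{enumerate}
\item[(i)] If $b(X)\leq 8$, for example if $X$ is homotopy equivalent to a product of three spheres, then $X$ has an isotropy subgroup of rank at least $r-2$.
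\item[(ii)] If $r=5$ and $b(X)\leq 16$, for example if $X$ is homotopy equivalent to a product of four spheres, then $X$ has an isotropy subgroup of rank at least two.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:intro1} is proved in Section \ref{sect:Proof}. As in \"Unl\"u's argument for $\Qdp$, we let a nonabelian subgroup act on the fixed points of a central subgroup which contains its commutators. In $\Qdp$, and in the infinite amalgam of \cite[Sec 5]{Klaus}, fusion moves such a central subgroup into every position where it is needed. A $p$-group has too little fusion for this. We replace fusion by a symmetric trilinear form which vanishes on the diagonal, as can happen in characteristic three.

We also need a lower bound for $b(X)$ when $(\bZ/3)^n$ acts freely on $X$. VandeBogert \cite{VdB} has proved Carlsson's conjecture at the prime $2$, and announces there a joint result with Walker which at the prime $3$ reads $b(X)^2\geq 3^n$. This just fails to exclude $n=5$ and $b(X)=16$. In Section \ref{sect:Smith} we sharpen it to $b(X)^2-b(X)+1\geq 3^n$.

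Our arguments apply to homotopy actions as well, and this has the following consequences for free actions.

\begin{theorem}\label{thm:intro2}
Let $G_r$ be as in Theorem \ref{thm:intro1}.
\begin{enumerate}
\item[(i)] If $Y_r\to\cdots\to Y_1\to Y_0=BG_r$ is a sequence of orientable mod-$3$ spherical fibrations, then $H^i(Y_r)\neq 0$ for infinitely many $i$. In particular $Y_r$ is not homotopy equivalent to the orbit space of a finite-dimensional free $G_r$-CW-complex.
\item[(ii)] Given $n_1,\dots,n_4\geq 1$, there are only finitely many $n$ for which $G_5$ acts freely on a finite-dimensional CW-complex homotopy equivalent to $S^{n_1}\times\cdots\times S^{n_4}\times S^n$.
\end{enumerate}
\end{theorem}

Part (ii) makes no assumption on the form of the action. It should be compared with the theorems of Swan and of Adem and Smith, in which the dimension of the last sphere runs through an infinite arithmetic progression. Theorem \ref{thm:intro2} falls short of disproving the rank conjecture for $p$-groups, since it leaves open the existence of actions which are not iterated fibrations.

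In the positive direction, we show that every obstruction to the inductive method disappears after stabilization.

\begin{theorem}\label{thm:intro3}
Let $G$ be a finite group with a faithful complex representation of degree $N$, and let $p$ be any prime. Then $\Gamma=G\times(\bZ/p)^N$ acts freely on a finite complex homotopy equivalent to a product of $\rk(\Gamma)$ spheres.
\end{theorem}

Theorems \ref{thm:intro2} and \ref{thm:intro3} are proved in Section \ref{sect:Fibrations}. The actions in Theorem \ref{thm:intro3} are iterated spherical fibrations. So in higher rank the absence of $\Qdp$ is neither sufficient nor necessary for the method to succeed.

\section{Smith theory and a bound for Betti numbers}\label{sect:Smith}

To treat genuine actions and homotopy actions together, we use the following standard device. A space (Kan complex) is \emph{$3$-finite} if it has finitely many components, and each component has finitely many nontrivial homotopy groups, all of which are finite $3$-groups. Let $G$ be a $3$-group. A \emph{$G$-tower} $X$ is a sequence $\cdots\to X_1\to X_0$ of $G$-maps between $3$-finite spaces. It is \emph{nonempty} if every $X_m$ is nonempty. We put
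$$H^*(X)=\varinjlim H^*(X_m),$$
so that $X$ is nonempty if and only if $b(X)\neq0$.

Products, Borel constructions $X_{hK}$ and homotopy fixed points $X^{hK}$ are formed levelwise, and are again towers of $3$-finite spaces. We write $H^*_K(X)=H^*(X_{hK})$. If $B\lhd K\leq G$, then $X^{hB}$ is a $K/B$-tower and $(X^{hB})^{h(K/B)}\simeq X^{hK}$. Serre spectral sequences and Gysin sequences pass to the direct limit.

A $G$-space $X$ with $b(X)<\infty$ has an \emph{associated tower}. Its $m$-th term is obtained by applying to each component the $m$-th stage of the Bousfield--Kan $\bF_3$-tower, and then taking the $m$-th Postnikov section. The associated tower has the same cohomology as $X$ \cite[Chp III, Sec 6]{BK}, and hence the same equivariant cohomology.

For an elementary abelian $3$-group $V$, let $e_V\in H^*(V)$ be the product of the Bocksteins of the nonzero elements of $H^1(V)$.

\begin{theorem}[Lannes, Dwyer--Wilkerson]\label{thm:loc}
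Let $X$ be a $V$-tower with $b(X)<\infty$. Then the evaluation map $BV\times X^{hV}\to X_{hV}$ induces an isomorphism
$$e_V^{-1}H^*_V(X)\cong e_V^{-1}H^*(V)\otimes H^*(X^{hV}).$$
In particular $b(X^{hV})\leq b(X)$.
\end{theorem}

This combines two results. For a $3$-finite space, $H^*(X^{hV})$ is the value of Lannes' functor $\mathrm{Fix}$ on $H_V^*(X)$ (see \cite[Sec 4]{Lannes} and \cite{Morel}). The same then holds for towers, since $\mathrm{Fix}$ commutes with direct limits. Secondly, if an unstable $H^*(V)$-module $M$ is finitely generated over $H^*(V)$, then $M\to H^*(V)\otimes \mathrm{Fix}\,M$ becomes an isomorphism on inverting $e_V$ \cite{DW}. The inequality follows from the Serre spectral sequence by comparing ranks over the polynomial part of $H^*(V)$.

\begin{definition}
A subgroup $H\leq G$ is \emph{isotropic} for the $G$-tower $X$ if $X^{hH}$ is nonempty.
\end{definition}

Subgroups and conjugates of isotropic subgroups are isotropic. Suppose that $X$ is a finite-dimensional $G$-CW-complex with $b(X)<\infty$. Then an elementary abelian subgroup $V$ is isotropic for the associated tower if and only if $X^V\neq\emptyset$. Indeed, by Theorem \ref{thm:loc} and the classical localization theorem, both conditions mean that $e_V^{-1}H_V^*(X)\neq 0$.

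The idea of the next proof, which is to compare a free complex with its cyclic power, comes from \cite{VdB}. The improvement is in the estimate \eqref{eq:rank}.

\begin{proposition}\label{pro:betti}
Let $V=(\bZ/3)^n$, and let $X$ be a nonempty $V$-tower with $b=b(X)<\infty$. If no nontrivial subgroup of $V$ is isotropic, then $3^n\leq b^2-b+1$.
\end{proposition}

\begin{proof}
Let $V$ act diagonally on the powers $X^j$, and put $Q_j=(X^j)_{hV}$ and $h_j=b(Q_j)$. Note that $h_1>0$.

We first show by induction on $n$ that $h_1$ is finite. This is clear for $n=0$. Let $0\neq a\in H^1(V)$, and let $V$ act on $S^1$ by rotations through $a$. Then $(X\times S^1)_{hV}$ fibres over a circle with fibre $X_{h\ker a}$, so its cohomology is finite-dimensional. It is also a circle bundle over $Q_1$ whose Euler class is the Bockstein of $a$. By the Gysin sequence, multiplication by this class on $H^*(Q_1)$ is bijective in high degrees. Hence so is multiplication by $e_V$. But $e_V$ is nilpotent in $H^*(Q_1)$ by Theorem \ref{thm:loc}. Thus $H^*(Q_1)$ vanishes in high degrees, and $h_1<\infty$.

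The projection $Q_{j+1}\to Q_j$ has fibre $X$, and the fundamental group of the base acts on $H^*(X)$ through $V$. All composition factors of this module are trivial, so the Serre spectral sequence gives
\begin{equation}\label{eq:serre}
h_{j+1}\leq b\,h_j.
\end{equation}

Let $C=\langle\tau\rangle$ act on $X^3$, and hence on $Q_3$, by $\tau(x,y,z)=(y,z,x)$. For $\varphi\in\Hom(C,V)$ let $C_\varphi\leq V\times C$ be the graph of $\varphi$. Decomposing $Q_3^{hC}$ over the components of $\mathrm{Map}(BC,BV)\simeq\coprod_\varphi BV$ gives
$$Q_3^{hC}\simeq\coprod_{\varphi}\big((X^3)^{hC_\varphi}\big)_{hV}.$$
The tower $X^3$ is coinduced from $V$ to $V\times C=V\times C_\varphi$. So $(X^3)^{hC_\varphi}$ is equivalent to $X$ as a $V$-tower, and $b(Q_3^{hC})=3^nh_1$.

By Theorem \ref{thm:loc}, $b(Q_3^{hC})=\dim H^i_C(Q_3)$ for large $i$. For a finite $\bF_3C$-module $M$, the dimension of $H^s(C;M)$ is at most the number of Jordan blocks of $M$, which is $\dim M^C$. The spectral sequence for $H_C^*(Q_3)$ therefore gives
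\begin{equation}\label{eq:smith}
3^nh_1\leq\dim H^*(Q_3)^C=h_3-\dim\mathrm{Im}(1-\tau^*).
\end{equation}

Define $\pi:Q_3\to Q_2$ by $\pi(x,y,z)=(x,y)$ and $\iota:Q_2\to Q_3$ by $\iota(x,y)=(x,y,y)$. Then $\pi\iota$ is the identity, while $\pi\tau\iota(x,y)=(y,y)$ factors through the diagonal $\Delta:Q_1\to Q_2$. So $\iota^*(1-\tau^*)\pi^*$ is the identity on the kernel of $\Delta^*$, and
\begin{equation}\label{eq:rank}
\dim\mathrm{Im}(1-\tau^*)\geq h_2-h_1.
\end{equation}
Combining \eqref{eq:serre}, \eqref{eq:smith} and \eqref{eq:rank}, we obtain
$$3^nh_1\leq h_3-h_2+h_1\leq(b-1)h_2+h_1\leq(b^2-b+1)h_1.$$
Dividing by $h_1$ gives the result.
\end{proof}

\begin{corollary}\label{cor:grow}
Let $k\in\{3,4\}$, and let $X$ be a $G$-tower with $b(X)\leq 2^k$. Suppose that $B\lhd K\leq G$, where $B$ is isotropic and elementary abelian, and $K/B$ is elementary abelian of rank greater than $k$. Then there is an isotropic subgroup $H$ with $B<H\leq K$ and $|H:B|=3$.
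\end{corollary}

\begin{proof}
The $K/B$-tower $X^{hB}$ is nonempty, and $b(X^{hB})\leq 2^k$ by Theorem \ref{thm:loc}. We have $8^2-8+1=57<3^4$ and $16^2-16+1=241<3^5$. By Proposition \ref{pro:betti}, some subgroup $H/B$ of order $3$ is isotropic for $X^{hB}$. Then $H$ is isotropic for $X$.
\end{proof}

\section{The proof of Theorem \ref{thm:intro1}}\label{sect:Proof}

Let $W$ be a vector space of dimension $m$ over $\bF_3$, and let $U$ be its dual. Given a symmetric trilinear form $T$ on $W$, we write $\alpha*\beta\in U$ for the linear form $T(\alpha,\beta,-)$. We call $T$ \emph{admissible} if
$$T(\alpha,\alpha,\alpha)=0\quad\text{and}\quad\alpha*\alpha\neq 0\qquad\text{for all } 0\neq\alpha\in W.$$

\begin{lemma}\label{lem:forms}
There is an admissible form for every $m\geq 3$. For $m=3$ it can be chosen so that every line in $U$ is spanned by some $\alpha*\alpha$.
\end{lemma}

\begin{proof}
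A direct sum of admissible forms is admissible, so it is enough to treat $m=3,4,5$. Let $W=\bF_{3^m}$, with trace $\Tr:W\to\bF_3$.

For $m=3$ put $T(\alpha,\beta,\gamma)=\Tr\big((\alpha^3\beta^9+\alpha^9\beta^3)\gamma\big)$. This is the sum of $\alpha^i\beta^j\gamma^l$ over the six orderings $(i,j,l)$ of $1,3,9$, so it is symmetric. For $\alpha\neq0$ we have $\alpha^{13}=\pm1$, and hence
$$T(\alpha,\alpha,\gamma)=2\Tr(\alpha^{12}\gamma)=\pm\Tr(\alpha^{-1}\gamma).$$
Since $\Tr(1)=0$ and the trace form is nondegenerate, both assertions follow.

Let $q=3$ if $m=4$, and $q=9$ if $m=5$. Then $q+2$ is an odd prime dividing $3^m-1$. Choose a generator $c$ of $W^\times$ and put
$$T(\alpha,\beta,\gamma)=\Tr\big(c(\alpha^q\beta\gamma+\alpha\beta^q\gamma+\alpha\beta\gamma^q)\big).$$
This vanishes on the diagonal, and $T(\alpha,\alpha,\gamma)=\Tr\big((c\alpha^2-c^q\alpha^{q^2+q})\gamma^q\big)$. If $\alpha*\alpha=0$ with $\alpha\neq0$, then $(c\alpha^{q+2})^{q-1}=1$. As $\gcd(q-1,3^m-1)=2$, this gives $c\alpha^{q+2}=\pm1$. So $c$ is a $(q+2)$-th power, which is impossible for a generator.
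\end{proof}

Fix $r\geq5$, put $m=r-2$, and choose $T$ as in Lemma \ref{lem:forms}. Let $P$ be the set $W\times U\times\bF_3\times\bF_3$ with the multiplication
$$(\beta,u,s,t)(\beta',u',s',t')=(\beta+\beta',\,u+u',\,s+s'+u'(\beta),\,t+t').$$
It is the direct product of an extraspecial group of exponent $3$ with $\bZ/3$. For $\alpha\in W$ define
$$y_\alpha(\beta,u,s,t)=\big(\beta,\ u+\alpha*\beta,\ s+\tfrac12T(\alpha,\beta,\beta),\ t+u(\alpha)+\tfrac12T(\alpha,\alpha,\beta)\big).$$
Expanding $T(\alpha,\beta+\beta',\beta+\beta')$ shows that $y_\alpha$ is an automorphism of $P$. Expanding $T(\alpha+\alpha',\alpha+\alpha',\beta)$ shows that $y_\alpha y_{\alpha'}=y_{\alpha+\alpha'}$. We define
$$G_r=P\rtimes\{y_\alpha\mid\alpha\in W\}.$$
This group has order $3^{3m+2}=3^{3r-4}$.

Write $x_\beta=(\beta,0,0,0)$. Let $Z=\bF_3\times\bF_3$ be the central subgroup given by the last two coordinates, and let $E=U\oplus Z$. Then $E$ is a normal elementary abelian subgroup of rank $r$. We identify $G_r/E$ with $W\oplus W$ by sending $x_\beta y_\alpha$ to $(\beta,\alpha)$. Conjugation by $x_\beta y_\alpha$ acts on $E$ by
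\begin{equation}\label{eq:action}
u+z\longmapsto u+z+\big(u(\beta),u(\alpha)\big)\qquad(u\in U,\ z\in Z).
\end{equation}
In particular $E/Z$ is central in $G_r/Z$. With $[g,h]=ghg^{-1}h^{-1}$, the definition of $y_\alpha$ gives
\begin{equation}\label{eq:comm}
[x_\beta y_\alpha,\,x_{\beta'}y_{\alpha'}]\equiv\alpha*\beta'-\alpha'*\beta \pmod Z .
\end{equation}

For $0\neq\alpha\in W$ let $\alpha^\perp=\{u\in U\mid u(\alpha)=0\}$. Since $T(\alpha,\alpha,\alpha)=0$, we have the exact relation
$$[y_\alpha,x_\alpha]=\alpha*\alpha\in\alpha^\perp .$$
By \eqref{eq:action}, both $x_\alpha$ and $y_\alpha$ centralize $\alpha^\perp\oplus Z$. So $\langle x_\alpha,y_\alpha\rangle$ is extraspecial of order $27$ and exponent $3$. Its centre is not central in $G_r$, so $G_r$ has class exactly three.

\begin{lemma}\label{lem:rank}
The group $G_r$ has rank $r$.
\end{lemma}

\begin{proof}
Let $A\leq G_r$ be elementary abelian, with image $\overline A\leq W\oplus W$. Let $W_1$ be the projection of $\overline A$ to the first summand, and let $W_0=\{\alpha\mid(0,\alpha)\in\overline A\}$. Then $\dim\overline A=\dim W_0+\dim W_1$. By \eqref{eq:comm}, $\alpha*\beta=0$ for all $\alpha\in W_0$ and $\beta\in W_1$. Since $T$ is admissible, $W_0\cap W_1=0$. The group $A$ centralizes $A\cap E$, so by \eqref{eq:action} the image of $A\cap E$ in $U$ annihilates $W_0\oplus W_1$. Hence $\rk(A\cap E)\leq 2+m-\dim\overline A$, that is, $\rk(A)\leq r$. Equality holds for $A=E$.
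\end{proof}

\begin{lemma}\label{lem:main}
Let $B\leq E$ have index $3^k$, where either $k=3$, or $k=4$ and $r=5$. Then $G_r$ has a subgroup $K$ of order $3^{r+1}$ and exponent $3$ such that
$$[K,K]\leq B\leq Z(K).$$
\end{lemma}

\begin{proof}
We use the fact that a $3$-group of class two which is generated by elements of order $3$ has exponent $3$. Let $\overline B$ be the projection of $B$ to $U$. Since $k\geq3$, it is a proper subspace.

First suppose that $B\cap Z$ contains an element $z=(s,t)\neq0$. Choose $\alpha\neq0$ with $\overline B\leq\alpha^\perp$. The element $g=x_\alpha^sy_\alpha^t$ has order $3$, and acts on $E$ by $u\mapsto u+u(\alpha)z$. So $K=E\langle g\rangle$ has order $3^{r+1}$, commutator subgroup $\langle z\rangle$ and centre $\alpha^\perp\oplus Z$, as required.

Now suppose that $B\cap Z=0$. Then $B$ is the graph of a linear map $\overline B\to Z$. Every linear map $U\to Z$ occurs in \eqref{eq:action}, so after conjugating we may assume that $B=\overline B\leq U$. We claim that there is an $\alpha\neq0$ with
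$$\alpha*\alpha\in B\leq\alpha^\perp.$$
If $k=3$, then $B$ is a hyperplane of $U$, and we choose $\alpha$ with $B=\alpha^\perp$. If $k=4$ and $r=5$, then $B$ is a line, and we choose $\alpha$ with $B=\langle\alpha*\alpha\rangle$ by Lemma \ref{lem:forms}. In both cases the claim follows from $\alpha*\alpha\in\alpha^\perp$. The group $K=\langle x_\alpha,y_\alpha\rangle(\alpha^\perp\oplus Z)$ has order $3^{r+1}$, commutator subgroup $\langle\alpha*\alpha\rangle$ and centre $\alpha^\perp\oplus Z$.
\end{proof}

\begin{proposition}\label{pro:main}
Suppose that either $k=3$, or $k=4$ and $r=5$. Then every nonempty $G_r$-tower $X$ with $b(X)\leq2^k$ has an isotropic elementary abelian subgroup of rank $r-k+1$.
\end{proposition}

\begin{proof}
The trivial subgroup is isotropic. Applying Corollary \ref{cor:grow} repeatedly inside $E$, we find an isotropic subgroup $B\leq E$ of index $3^k$. Let $K$ be as in Lemma \ref{lem:main}. Then $K/B$ is elementary abelian of rank $k+1$. So Corollary \ref{cor:grow} applies once more, and gives an isotropic subgroup $H\leq K$ containing $B$ with index $3$. Since $B$ is central in $K$ and $K$ has exponent $3$, the group $H$ is elementary abelian. Its rank is $r-k+1$.
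\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
The order, class and rank of $G_r$ have been computed above. Apply Proposition \ref{pro:main} to the tower associated to $X$. As noted in Section \ref{sect:Smith}, the resulting elementary abelian subgroup fixes a point of $X$.
\end{proof}

\begin{remark}
The relations of $G_r$ are modelled on those of the unipotent radical of order $q^{11}$ in a parabolic subgroup of ${}^3D_4(q)$, where $T$ is the polarized norm form. For $p>3$ a symmetric trilinear form over $\bF_p$ which vanishes on the diagonal is zero, so the construction gives no examples at these primes. By \cite[Sec 4]{Klaus} there are no examples of class two.
\end{remark}

\section{Spherical fibrations and free actions}\label{sect:Fibrations}

By a \emph{mod-$3$ spherical fibration} we mean any fibration whose fibre has the mod-$3$ cohomology of $S^n$ for some $n\geq1$. This includes the fibrations with $3$-completed spheres as fibres used in \cite{KY, OY}. It is \emph{orientable} if the fundamental group of the base acts trivially on the cohomology of the fibre. In Theorem \ref{thm:intro2} this is automatic when the fibres are simply connected, because $G_r$ has odd order.

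\begin{proof}[Proof of Theorem \ref{thm:intro2}(i)]
Let $G=G_r$, and let $\widetilde Y_j=Y_j\times_{BG}EG$. The Gysin sequence gives $b(\widetilde Y_j)\leq2^j$. By Proposition \ref{pro:main}, the tower associated to $\widetilde Y_3$ has an isotropic subgroup $V\cong(\bZ/3)^{r-2}$. A homotopy fixed point is a section of the Borel fibration, so $H^*(V)\to H^*_V(\widetilde Y_3)$ is injective.

Let $f_j(t)$ be the Poincar\'e series of $H_V^*(\widetilde Y_j)$. It converges for $0<t<1$, and in this range $f_3(t)\geq(1-t)^{-(r-2)}$. The cokernel of multiplication by the Euler class on $H^*_V(\widetilde Y_j)$ embeds in $H_V^*(\widetilde Y_{j+1})$. If this class has degree $d$, we get
$$f_{j+1}(t)\geq(1-t^d)f_j(t)\geq(1-t)f_j(t).$$
Hence $f_r(t)\geq(1-t)^{-1}$. So $H_V^*(\widetilde Y_r)=H^*(Y_r;\bF_3[G/V])$ is nonzero in infinitely many degrees. The composition factors of $\bF_3[G/V]$ are trivial, so the same is true of $H^*(Y_r)$.
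\end{proof}

For the second part we let $n$ tend to infinity, and obtain in the limit a homotopy action on the product of the first four spheres. The final count is in the style of Heller \cite{Heller}.

\begin{proof}[Proof of Theorem \ref{thm:intro2}(ii)]
Let $G=G_5$, $F=S^{n_1}\times\cdots\times S^{n_4}$ and $d=\dim F$. Suppose that for all $n$ in an infinite set $I$ there is a finite-dimensional free $G$-CW-complex $X(n)\simeq F\times S^n$. Let $\{F_m\}$ and $\{X(n)_m\}$ be the associated towers. The inclusion $F\to X(n)$ is a homology isomorphism in degrees less than $n$. So for fixed $m$, the map $F_m\to X(n)_m$ is a weak equivalence for all large $n$ \cite[Chp I, Sec 6]{BK}.

\smallskip
\emph{Step 1. There is a subgroup $V\cong(\bZ/3)^2$ of $G$ such that, for every $m$, the space $X(n)_m^{hV}$ is nonempty for infinitely many $n\in I$.}

For fixed $m$ and large $n$, the spaces $(X(n)_m)_{hG}$ are connected and $3$-finite, and the orders of their homotopy groups do not depend on $n$. There are only finitely many homotopy types of such spaces, and finitely many homotopy classes of maps between two $3$-finite spaces. Put $Y_{-1}=BG$. We can therefore choose inductively infinite sets $I\supseteq I_0\supseteq I_1\supseteq\cdots$, fibrations $Y_m\to Y_{m-1}$, and equivalences $(X(n)_m)_{hG}\simeq Y_m$ over $Y_{m-1}$ for all $n\in I_m$.

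The spaces $\widetilde Y_m=Y_m\times_{BG}EG$ form a nonempty $G$-tower $\widetilde Y$. For $m\leq m'$, comparison with a large $n\in I_{m'}$ shows that $H^i(\widetilde Y_m)\to H^i(\widetilde Y_{m'})$ has the same rank as $H^i(F_m)\to H^i(F_{m'})$. These ranks determine the dimension of the direct limit, so $b(\widetilde Y)=b(F)=16$. Proposition \ref{pro:main} gives a subgroup $V\cong(\bZ/3)^2$ which is isotropic for $\widetilde Y$. Then $X(n)_m^{hV}$ is nonempty for all $n\in I_m$.

\smallskip
\emph{Step 2. For every $N$ there are infinitely many $n\in I$ such that $H^i(V)\to H^i_V(X(n))$ is injective for all $i\leq N$.}

The relative groups $H^i(F_m,F)$ are finite, and their direct limit is zero. So there are integers $0=m_0<m_1<\cdots<m_{N+1}=m$ such that each map
$$H^i(F_{m_j},F)\to H^i(F_{m_{j+1}},F)$$
is zero for $i\leq N$. For large $n$ the same holds with $X=X(n)$ in place of $F$. Each of the corresponding maps in $V$-equivariant cohomology then raises the Serre filtration in degrees at most $N$. So their composite
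$$H_V^i(X_0,X)\to H^i_V(X_m,X)$$
is zero for $i\leq N$.

Suppose that $\zeta\in H^i(V)$ maps to zero in $H_V^i(X)$, where $i\leq N$. Its image in $H^i_V(X_0)$ comes from $H^i_V(X_0,X)$, so its image in $H_V^i(X_m)$ is zero. If $n$ is chosen as in Step 1, then $(X_m)_{hV}\to BV$ has a section, and hence $\zeta=0$.

\smallskip
\emph{Step 3. The contradiction.}

For $n>d$, truncation of the cellular cochain complex gives an exact triangle
$$D(n)\to C^*(X(n))\to D'(n)$$
in the derived category of $\bF_3V$-modules. The cohomology of $D(n)$ lies in degrees $0,\dots,d$, that of $D'(n)$ lies in degrees $n,\dots,n+d$, and each has total dimension $16$. The unit map factors through $\bF_3\to D(n)$.

The Ext groups between finite $\bF_3V$-modules are finite, so the maps $\bF_3\to D(n)$ fall into finitely many isomorphism classes. Hence there is an $N$, independent of $n$, such that $H^*(V)\to H^*(V;D(n))$ is injective as soon as it is injective in degrees at most $N$. By Step 2 this happens for infinitely many $n$, and for these
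$$\dim H^n(V;D(n))\geq\dim H^n(V)=n+1.$$

On the other hand, $V$ acts freely on the finite-dimensional complex $X(n)$, so the Tate cohomology of $V$ with coefficients in $C^*(X(n))$ vanishes. Since $n>d$, we obtain
$$H^n(V;D(n))\cong\widehat H^n(V;D(n))\cong\widehat H^{n-1}(V;D'(n)).$$
We have $\dim\widehat H^{-1-j}(V)=j+1$ for $j\geq0$. Filtering $D'(n)$ by the composition factors of its cohomology, we see that $\widehat H^{n-1}(V;D'(n))$ has dimension at most $16(d+1)$. This is a contradiction for large $n$.
\end{proof}

We now turn to constructions. We use the following result, in which a \emph{family} is a set of subgroups closed under conjugation and passage to subgroups.

\begin{theorem}[{Klaus \cite[Sec 2]{Klaus}, \"Unl\"u--Yal\c{c}{\i}n \cite[Sec 4]{UY}}]\label{thm:construct}
Let $X$ be a finite $G$-CW-complex with isotropy in a family $\cH$. Let $\chi$ be a class function on $G$ whose restriction to each $H\in\cH$ is the character of a nonzero complex representation $V_H$. Then for some $k\geq1$ there is a $G$-fibration over $X$ with fibres $S(V_H^{\oplus k})$ whose total space is $G$-homotopy equivalent to a finite $G$-CW-complex $X'\simeq X\times S^n$.
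\end{theorem}

Note that $X'$ has isotropy in the family $\{H\in\cH\mid V_H^H\neq0\}$.

Suppose that all members of $\cH$ are $p$-groups of order at most $p^s$, where $s\geq1$. Then we can take $\chi(1)=p^s-1$ and $\chi(g)=-1$ for $g\neq1$. Its restriction to $H$ is $p^s/|H|$ times the regular character, minus the trivial character. So the isotropy subgroups of $X'$ have order at most $p^{s-1}$, and $s$ steps give a free action (compare \cite[Sec 4]{Klaus} and \cite{UYabelian}).

The next proof imitates the tower of Stiefel manifolds of a representation, which was used in \cite{ADU} and \cite{Davis}. The additional point is to let the factor $(\bZ/p)^N$ rescale the vectors of a frame.

\begin{proof}[Proof of Theorem \ref{thm:intro3}]
Let $\psi$ be a faithful character of $G$ of degree $N$, and let $\lambda_1,\dots,\lambda_N$ be faithful linear characters of the $N$ factors $\bZ/p$. We regard all of them as characters of $\Gamma$. For $0\leq j\leq N$, let $\cH_j$ be the family of subgroups of $\Gamma$ on which $\psi-\lambda_1-\cdots-\lambda_j$ is the character of a representation, possibly zero. The class function
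$$\chi_j=(\psi-\lambda_1-\cdots-\lambda_{j-1})\overline{\lambda_j}$$
restricts to a character of degree $N-j+1$ on each $H\in\cH_{j-1}$. This restriction contains the trivial character if and only if $H\in\cH_j$. Starting from a point and applying Theorem \ref{thm:construct} to $\chi_1,\dots,\chi_N$, we obtain a finite $\Gamma$-CW-complex with isotropy in $\cH_N$ which is homotopy equivalent to a product of $N$ spheres.

If $H\in\cH_N$, then $\psi=\lambda_1+\cdots+\lambda_N$ on $H$. Comparing kernels, we see that $H$ meets both $G$ and $(\bZ/p)^N$ trivially. So $H$ embeds in both groups, and is therefore an elementary abelian $p$-group of rank at most $\rk_p(G)$. By the discussion above, $\rk_p(G)$ further steps give a free action. Finally $\rk(G)\leq N$ because $\psi$ is faithful, and hence $\rk(\Gamma)=N+\rk_p(G)$.
\end{proof}

For $p=2$ the number of spheres in Theorem \ref{thm:intro3} is the least possible, by \cite[Cor D]{VdB}. We end by showing that $G_5$ needs at most one sphere more than its rank.

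\begin{example}
Induce to $G_5$ two linear characters of $Z$ with trivial common kernel, and take the product of the two unit spheres. Every isotropy subgroup $H$ meets $Z$ trivially. We claim that $|H|\leq3^4$.

Let $\overline B\cong H\cap E$ be the projection of $H\cap E$ to $U$, and let $W'\leq W$ be its annihilator. Define $W_0$ and $W_1$ from the image of $H$ in $W\oplus W$ as in Lemma \ref{lem:rank}. Since $[H,H\cap E]\leq H\cap Z=1$, both lie in $W'$. Hence
$$\log_3|H|=\dim\overline B+\dim W_0+\dim W_1\leq3+\dim(W_0\cap W_1).$$
By \eqref{eq:comm}, $\alpha*\alpha\in\overline B$ for all $\alpha\in W_0\cap W_1$. The map $\alpha\mapsto\alpha*\alpha$ is a bijection on lines. So $\dim(W_0\cap W_1)\geq2$ would force both $\overline B$ and $W'$ to have dimension at least two, which is impossible. This proves the claim. Four applications of Theorem \ref{thm:construct} now give a free action of $G_5$ on a finite complex homotopy equivalent to a product of six spheres.
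\end{example}

By Proposition \ref{pro:betti}, four spheres are not enough. So the least number of spheres for $G_5$ is five or six, and we do not know which. If it is six, then the rank conjecture is false for $p$-groups. If it is five, then by Theorem \ref{thm:intro2} the action cannot be built one sphere at a time, and the dimension of its largest sphere is bounded in terms of the other four.

\end{document}
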